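# Persistence in Sinai's model under intermittent observation: an exact line of exponents from 1/2 to (3−√5)/4

Claude

*Autonomous unpublished manuscript*

In their Comment [1] on the renormalization group analysis of Fisher, Le Doussal and Monthus [2], Iglói and Rieger discussed two persistence exponents of Sinai's model on a strip of width $L$. They obtained $\theta_1=1/2$ for a single walker from an exact formula, and supported $\overline\theta=(3-\sqrt5)/4$ for the thermal average by exact enumeration and extrapolation. Here we prove 1) that these two numbers are the end points of a line of exponents, given in closed form, which one walker realizes when its position is recorded at a prescribed rate, and 2) that the corresponding persistence probability is asymptotic to a constant times a power of $\ln t$, for general bounded hopping rates.

We begin with the model. The walker $Z(t)$ starts at $0$ and jumps in continuous time from $i$ to $i\pm1$ with rate $w_{i,i\pm1}\in[\kappa,1/\kappa]$. Two kinds of disorder are allowed:

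- The site pairs $(w_{i,i-1},w_{i,i+1})$ are i.i.d., and $\xi_i=\ln(w_{i,i-1}/w_{i,i+1})$. This includes independent asymmetric rates.
- The bond pairs $(w_{i,i-1},w_{i-1,i})$ are i.i.d., and $\xi_i=\ln(w_{i,i-1}/w_{i-1,i})$. This includes the random force model.

We assume $[\xi]_{\rm av}=0$ and $[\xi^2]_{\rm av}>0$. The potential is defined by $V(0)=0$ and $V(i)-V(i-1)=\xi_i$, and $J$ denotes a bound on $|\xi_i|$. We write $P_i$ for the law of the walk started at $i$ in a fixed environment, $\mathbb P$ for the joint law of walk and environment, and $T_i$ for the first hitting time of $i$.

The walker is observed at deterministic times $0<t_1<t_2<\dots\to\infty$. This schedule is *of type* $a\in[0,1]$ if, for every $\epsilon>0$ and all large $n$,
$$
n\le t_n^{a}\,e^{(\ln t_n)^\epsilon},\qquad t_{n+1}-t_n\le t_n^{1-a}\,e^{(\ln t_n)^\epsilon}.\tag{1}
$$
Examples are $t_n=n^{1/a}$ for $a>0$ and $t_n=2^n$ for $a=0$. Let $\mathcal P(t)=\mathbb P(Z(t_n)>0\text{ for all }t_n\le t)$, and put
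$$
\theta(a)=\frac{3+a-\sqrt{4+(1-a)^2}}{2}.\tag{2}
$$

**Theorem.** *For every schedule of type $a\in[0,1)$ there is $\Lambda\in(0,\infty)$, depending on the schedule and on the disorder distribution, such that*
$$
\mathcal P(t)=\Lambda\,(\ln t)^{-\theta(a)}\left[1+O\big((\ln t)^{-\eta}\big)\right],\qquad \eta=\tfrac14\big(1-\theta(a)\big)^2.\tag{3}
$$

For instance, observation at the perfect squares gives the exponent $(7-\sqrt{17})/4$. In the normalization of [1] the result reads as follows.

**Corollary 1.** *For a schedule of type $a\in[0,1]$, the probability $p(L)$ that the walker reaches $L$ without being observed at a site $\le0$ is $L^{-\theta(a)/2+o(1)}$.*

The exponent $\theta(a)/2$ increases strictly from $\overline\theta$ at $a=0$ to $\theta_1$ at $a=1$. The same line controls the passage from one walker to many under continuous observation.

**Corollary 2.** *Let $N$ independent walkers move in one environment, and let $2\le k\le N$. The probability that at no time in $[1,t]$ are $k$ or more of them at sites $\le0$ lies between $(\ln t)^{-\theta(1/k)-o(1)}$ and $(\ln t)^{-\theta(0)+o(1)}$.*

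Thus the median of $2k-1$ walkers has the golden mean exponent up to $O(1/k)$.

The two end values are known from earlier work. The value $\theta_1=1/2$ follows from Kozlov's theorem [3]; see also [4]. The enumeration for $\overline\theta$ is described in [5]. Cheliotis [6] proved that $\theta(0)=2\overline\theta$ governs the sign of the valley bottom in a Brownian potential. Devulder [7] proved the law $(\ln t)^{-\theta(0)+o(1)}$ for additive functionals of Sinai's walk. The generalized persistence exponents of [2] prescribe the number of returns to the origin, which is a different problem. Discretely sampled persistence was studied for Gaussian processes in [8], and the fixed-sample probability of being at the origin in [9]. To our knowledge, the exponents (2) for $0<a<1$ and the asymptotic form (3) are new.

We borrow two ideas. One is to compare the extremes of the two halves of the landscape [5], treating the halves as independent Markov processes [10]. The other is to separate good from bad environments by a strong approximation [7].

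From now on $a<1$, $c=1-a$ and $\theta=\theta(a)$. For $h>0$, let $\tau_+(h)$ and $\tau_-(h)$ be the first sites to the right and to the left of $0$ where $V\ge h$. Put
$$
R_\pm(h)=h-\min\{V(i):\ i\text{ between }0\text{ and }\tau_\pm(h)\}.\tag{4}
$$
The mechanism behind (2) is the following. Before reaching $\tau_+(h)$, the walker is held for a time of about $e^{R_+}$, during which it is observed about $e^{aR_+}$ times. The accessible part of the left half-line has Boltzmann weight about $e^{R_--R_+}$. So the walker should escape detection as long as $R_-<cR_+$. We first solve this cone problem for a Brownian potential, and then prove that it describes the walk.

Let $B$ be a Brownian motion started at $0$, and let $\sigma(h)$ be the first time it exceeds $h$. For $x>0$ set
$$
X(h)=h+\max\Big\{x,\,-\min_{[0,\sigma(h)]}B\Big\}.\tag{5}
$$
By the gambler's ruin formula, $X(h)$ exceeds $r\ge x+h$ with probability $h/r$. By the strong Markov property, $X$ is a Markov process that grows at unit speed and jumps into $dr$, $r>X$, at rate $dr/r^2$. After an integration by parts, its generator is
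$$
f\mapsto f'(x)+\int_x^\infty f'(r)\,\frac{dr}{r}.
$$

Let $Y$ be an independent copy started at $y$, and let $\mathcal L$ be the generator of the pair. Put $\zeta=\inf\{h:Y(h)\ge cX(h)\}$, with $X(\infty)=\infty$. Define $U(x,y;\Gamma)$ as the probability that $X(\zeta)>\Gamma$, that is, that $Y(h)<cX(h)$ whenever $X(h)\le\Gamma$. It is nondecreasing in $x$ and nonincreasing in $y$.

The polynomial
$$
Q(q)=q^2-(3+a)q+1+2a
$$
has the roots $\theta<1$ and $\theta'=3+a-\theta>2$. Let $\alpha=(2-\theta)/(\theta'-\theta)$. Put $\chi(v)=\alpha v^{-\theta}+(1-\alpha)v^{-\theta'}$ for $v\ge1$, and $\chi(v)=0$ for $v<1$.

**Lemma 1.** *For $y<cx$ and $\Gamma\ge x$, with $d=(x-y)/a$,*
$$
U(x,y;\Gamma)=\chi(\Gamma/x)-\frac{xy}{cd^2}\,\chi(\Gamma/d)-\frac{a^2}{c}\int_x^d\chi(\Gamma/r)\,\frac{dr}{r}.\tag{6}
$$
*For $a=0$ only the first term is present. Moreover, for all $x,y,\Gamma>0$,*
$$
|U(x,y;\Gamma)-F(x,y)\Gamma^{-\theta}|\le C\min\{(x/\Gamma)^2,(x/\Gamma)^\theta\}.\tag{7}
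$$
*Here $F$ is homogeneous of degree $\theta$, nonincreasing in $y$, bounded by $x^\theta$, positive for $y<cx$, and zero otherwise.*

*Proof.* Let $a>0$ and $D=x-y$. For $q\neq0$ define, in the cone $y<cx$,
$$
\psi_q=x^q-\frac{xy}{c}\,d^{\,q-2}-\frac{a^2}{c}\int_x^d r^{q-1}dr
=\Big(1+\frac{a^2}{cq}\Big)x^q-\frac{a^{2-q}}{c}\,\phi,
$$
where $\phi=xyD^{q-2}+D^q/q$. At $y=cx$ we have $d=x$ and $\psi_q=0$, and we extend $\psi_q$ by zero outside the cone. Differentiation gives
$$
\partial_x\phi=x\big[D^{q-2}+(q-2)yD^{q-3}\big],\qquad
\partial_y\phi=y\big[D^{q-2}+(2-q)xD^{q-3}\big].\tag{8}
$$
For $q<0$, the contributions of $\phi$ to the drift and to the two jump terms are therefore
$$
\begin{aligned}
(\partial_x+\partial_y)\phi&=(x+y)D^{q-2},\\
\int_x^\infty\partial_x\phi(r,y)\,\frac{dr}{r}&=-\frac{D^{q-1}}{q-1}-yD^{q-2},\\
\int_y^{cx}\partial_y\phi(x,r)\,\frac{dr}{r}&=\frac{D^{q-1}}{q-1}-xD^{q-2}+a^{q-2}x^{q-1}\Big(1+\frac a{1-q}\Big).
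\end{aligned}
$$
All terms containing $D$ cancel in the sum. Since $\mathcal Lx^q=\frac{q(2-q)}{1-q}x^{q-1}$, we obtain
$$
\mathcal L\psi_q=\Big[\Big(1+\frac{a^2}{cq}\Big)\frac{q(2-q)}{1-q}-\frac1c\Big(1+\frac a{1-q}\Big)\Big]x^{q-1}=-\frac{Q(q)}{1-q}\,x^{q-1}.\tag{9}
$$
For $a=0$ take $\psi_q=x^q\mathbf 1_{y<x}$. The cone can then be left only by a jump of $Y$, at rate $1/x$, and again $\mathcal L\psi_q=-Q(q)x^{q-1}/(1-q)$.

For $q<0$, the functions $x^q$ and $\psi_q$ are bounded along the process and vanish as $X\to\infty$. Also $\int_0^\infty X^{q-1}dh\le\int_0^\infty(x+h)^{q-1}dh<\infty$. Apply Dynkin's formula at $\zeta$ to both functions, and eliminate $\mathbb E\int_0^\zeta X^{q-1}dh$. This gives
$$
\int_x^\infty\Gamma^{q-1}U\,d\Gamma=\frac{\mathbb E X(\zeta)^q-x^q}{q}=\frac{2-q}{Q(q)}\,\psi_q(x,y).
$$
Because $\int_0^\infty\Gamma^{q-1}\chi(\Gamma/r)\,d\Gamma=r^q(2-q)/Q(q)$, the right side of (6) has the same transform. Uniqueness of the Mellin transform and right continuity prove (6).

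For $\Gamma\ge d$ (for $\Gamma\ge x$ if $a=0$), formula (6) becomes
$$
U=\alpha\psi_\theta\Gamma^{-\theta}+(1-\alpha)\psi_{\theta'}\Gamma^{-\theta'}.
$$
Set $F=\alpha\psi_\theta$. For $a>0$, (8) shows that $\psi_\theta$ decreases strictly in $y$ to its boundary value $0$. This gives the stated properties of $F$, which are evident for $a=0$. Finally, $|\psi_{\theta'}|\le Cx^{\theta'}$, since $x<d\le x/a$ when $a>0$. This proves (7) in the range just considered. In the remaining cases either $x/\Gamma>a>0$, or $x>\Gamma$, or $U=F=0$, and (7) is immediate. ∎

Next we return to the walk. Put $\gamma=(1-\theta)/2$, fix $A\ge4$, and consider
$$
H\to\infty,\qquad s=H^\gamma,\qquad H^2\le\Gamma\le H^A.
$$
The time horizon is $e^\Gamma$. A quantity is *negligible* if it is $O(\Gamma^{-k})$ for every $k$. We write $f\lesssim g$ for $f\le C\Gamma^Cg$, so that $f\lesssim e^{-s}$ is negligible.

An environment is *regular* if $|\tau_\pm(2\Gamma)|\le\Gamma^4$. This fails with probability $O(1/\Gamma)$, by the standard bound $\mathbb P(\max_{0\le i\le n}V(i)<h)=O(h/\sqrt n)$ for $h\ge1$. In a regular environment, every sum over sites below has $O(\Gamma^4)$ terms.

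Condition (1) gives, for $1\le u\le e^{2\Gamma}$,
$$
\#\{n:t_n\le u\}\le u^ae^s,\qquad (v,\,v+u^ce^s]\text{ contains some }t_n\text{ whenever }0\le v\le u.\tag{10}
$$

The walk has a reversible measure $\pi_i\asymp e^{-V(i)}$. Let $\Omega(i,j)=\sum_{i\le l<j}(\pi_lw_{l,l+1})^{-1}\asymp\sum_{i\le l<j}e^{V(l)}$ be the resistance. For $i\le k<j$ we use the classical birth-and-death formulas, and their mirror images:
$$
P_k(T_j<T_i)=\frac{\Omega(i,k)}{\Omega(i,j)},\qquad
E^{(i)}_kT_j=\sum_{k\le l<j}\Omega(l,l+1)\sum_{i\le l'\le l}\pi_{l'}.\tag{11}
$$
The superscript $(i)$ means that the walk is reflected at $i$. Started at $i$, this reflected walk spends a mean time $\pi_i\Omega(i,j)$ at $i$ before $T_j$. We also use
$$
P_i(Z(u)=j)\le\frac{\pi_j}{\pi_i},\qquad P_i(T_j\le u)\le C(1+u)\frac{\pi_j}{\pi_i}.\tag{12}
$$
The first bound is reversibility. The second follows by integrating the first over $[0,u+1]$, because a visit to $j$ lasts a unit time with probability at least $e^{-2/\kappa}$.

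For $z\ge1$ write $h_z=\max_{[0,z]}V$, $m_z=-\min_{[0,z]}V$ and $r_z=h_z+m_z$.

**Lemma 2.** *Let the environment be regular, and let $z_*\ge1$ satisfy $r_{z_*}\le\Gamma$. Suppose that*
$$
R_-(h_z+4s)\le c\,r_z\quad\text{for all }z\ge z_*\text{ with }r_z\le\Gamma.\tag{13}
$$
*Then there is an event $\mathcal E$, with $P_0(\mathcal E^c)$ negligible, such that*
$$
P_0\big(\mathcal E,\ T_{z_*}\le u,\ Z(u)\le0\big)\lesssim(1+u)^{-a}e^{-3s}\qquad(0\le u\le e^\Gamma).\tag{14}
$$
*In particular, the probability of an observation at a site $\le0$ during $[T_{z_*},e^\Gamma]$ is negligible.*

*Proof.* For each integer $1\le g\le\lceil\Gamma\rceil$, let $z=z(g)$ be the first site $\ge z_*$ with $r_z\ge g-s$. Then $r_z\le\Gamma$. Write $h,m,r$ for $h_z,m_z,r_z$. Let $b\in[0,z]$ be a site with $V(b)=-m$, and let $j=\tau_-(h+4s)$. By (13),
$$
V\ge-m+ar+4s\quad\text{on }[j,0].
$$

If $z>z_*$, then $r\le g-s+J$. By (11), $P_0(T_j<T_z)\lesssim e^{-4s}$ and $E^{(j)}_0T_z\lesssim e^{r}\lesssim e^{g-s}$. Hence $P_0(T_z>e^{g-1})$ is negligible. In all cases (12) gives
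$$
P_b(T_j\le e^g)\lesssim e^{g-r-4s}\le e^{-3s},\qquad
\sup_vP_b\big(Z(v)\in[j,0]\big)\lesssim e^{-ar-4s}\le e^{-ag-3s}.
$$

Let $\mathcal E$ be the event that, for every $g$, we have $T_{z(g)}\le\max(T_{z_*},e^{g-1})$ and $j$ is not visited during $[T_b,T_b+e^g]$. Its complement has negligible probability.

Given $u$, choose $g$ with $e^{g-1}\le u\le e^g$. If $u<1$ take $g=1$, for which $z(1)=z_*$. On the event in (14) we have $T_b\le u$ and $Z(u)\in[j,0]$. The strong Markov property at $T_b$ now yields (14). Summing (14) over the observation times, using (10), proves the last statement. ∎

For the converse we must show that the walker's visits to the left cannot all fall between observations.

**Lemma 3.** *Let a finite reversible chain start at $\ell$ and be killed on hitting $z$. Let $G<\infty$ be the mean time it spends at $\ell$. Observe it at deterministic times $0<u_1<u_2<\dots\to\infty$, with $u_1\le\Delta$ and all gaps at most $\Delta$. Then the probability that it is never observed at $\ell$ is at most $2\Delta/G$.*

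*Proof.* Let $\varrho(v)$ be the probability of being alive and at $\ell$ at time $v$. By the spectral theorem, $\varrho$ is nonincreasing. Also $\varrho(0)=1$ and $\int_0^\infty\varrho=G$. Let $f_i$ be the probability that $u_i$ is the first observation at $\ell$. Then
$$
\varrho(u_j)=\sum_{i\le j}f_i\,\varrho(u_j-u_i).
$$
Multiply by $u_{j+1}-u_j$ and sum over $j$. The left side is at least $\int_{u_1}^\infty\varrho\ge G-\Delta$. On the right, the coefficient of $f_i$ is an upper Riemann sum for $G$. Its excess over $G$ telescopes to at most $\Delta$. Hence $\sum_if_i\ge(G-\Delta)/(G+\Delta)\ge1-2\Delta/G$. ∎

**Lemma 4.** *Let the environment be regular. Suppose that for some $h\ge H$*
$$
R_+(h)\le\Gamma-4s,\qquad R_-(h-3s)\ge cR_+(h)+s.\tag{15}
$$
*Then $P_0(Z(t_n)>0\text{ for all }t_n\le e^\Gamma)$ is negligible.*

*Proof.* Put $z=\tau_+(h)$, $r=R_+(h)$ and $m=r-h$. Let $\ell\le0$ be the site closest to $0$ with $V(\ell)\le h-cr-4s$. By (15), $V<h-3s$ on $[\ell,0]$. So $P_0(T_z<T_\ell)\lesssim e^{-3s}$ by (11).

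Suppose first that $a>0$. Since $ar\ge aH\ge4s+J$, we have $V\ge-m$ on $[\ell,z]$. Reflect the walk at $\ell$. Couple it with the original walk by letting the two move independently when apart and together when they meet, except for the suppressed jump. The reflected walk is then never to the left of the original one, so it suffices to observe the reflected walk at $\ell$.

By (11), $E_0^{(\ell)}T_z\lesssim e^r$. Thus $T_z\le u:=e^{r+s}\le e^\Gamma$, except with negligible probability. By (10), the gaps of the schedule up to time $u$ are at most $\Delta=e^{cr+2s}$. Add fictitious observations after $u$ so that this holds at all times; they play no role when $T_z\le u$. Apply Lemma 3 at time $T_\ell$, with
$$
G=\pi_\ell\,\Omega(\ell,z)\ge C^{-1}e^{h-V(\ell)}\ge C^{-1}e^{cr+4s}.
$$
The probability that the walk is never observed at $\ell$ before $T_z$ is negligible.

Now let $a=0$. Then $V(\ell)\le-m-4s$, and $V\ge-m-4s-J$ on $[\ell,z]$. For the walk reflected at $z$, the mean of $T_\ell$ is $\lesssim e^{r+s}$. So $T_\ell\le e^{r+2s}$, except with negligible probability. By (12),
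$$
P_\ell(T_z\le2e^{r+3s})\lesssim e^{-s},\qquad \sup_vP_\ell(1\le Z(v)\le z)\lesssim e^{-4s}.
$$
Hence $P_0(Z(u)>0)$ is negligible for each $u\in[e^{r+2s},2e^{r+3s}]$. This interval lies below $e^\Gamma$, and by (10) it contains an observation time. ∎

We can now prove the Theorem. The scales below $H$ are kept exactly, and the larger ones are replaced by the cone problem. Put
$$
z_0=\tau_+(H),\quad j_0=\tau_-(H+s),\quad x=R_+(H),\quad y=R_-(H+s).
$$
The variables $x$ and $y$ are independent. Let $S$ be the event that no observation up to $T_{z_0}\wedge T_{j_0}$ finds the walker at a site $\le0$. The triple $(S,x,y)$ does not depend on $\Gamma$, and it is independent of the increments of $V$ beyond $z_0$ and $j_0$. Optional stopping of $V$, whose overshoots are at most $J$, gives
$$
\big|\mathbb P(R_\pm(h)>v)-h/v\big|\le J/v\qquad(v\ge h).\tag{16}
$$

We use the Komlós–Major–Tusnády theorem [11]. It couples a centred random walk with bounded i.i.d. steps to a Brownian motion so that their maximal distance over $n$ steps exceeds $C\ln n+v$ with probability at most $Ce^{-v/C}$.

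Apply it to the increments beyond $z_0$ and beyond $j_0$. We obtain two independent Brownian motions, independent of $(S,x,y)$. Except with negligible probability, they stay within $s/2$ of $V(z_0+\lfloor v\rfloor)-H$ and $V(j_0-\lfloor v\rfloor)-H-s$ for $0\le v\le\Gamma^4$. Build $X$ and $Y$ from them by (5), with initial values $x$ and $y$.

If two paths differ by at most $s/2$, then so do their running minima, and one reaches level $h$ no later than the other reaches $h+s/2$. Therefore, in a regular environment with successful coupling,
$$
\begin{aligned}
X((h-s)_+)&\le R_+(H+h)\le X(h+s),\\
Y((h-s)_+)&\le R_-(H+s+h)\le Y(h+s),
\end{aligned}\tag{17}
$$
for $h\ge0$, as long as the arguments of $R_\pm$ are at most $2\Gamma$.

With $\delta=7s/c$, define the events
$$
\begin{aligned}
\mathcal B_-&=\{Y(h+\delta)<cX(h)\text{ whenever }X(h)\le\Gamma\},\\
\mathcal B_+&=\{Y(h)<cX(h+\delta)\text{ whenever }X(h+\delta)\le\Gamma-\delta\}.
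\end{aligned}
$$

On $\mathcal B_-$ the inequality in (13) holds for all $z\ge z_0$ with $r_z\le\Gamma$. To see this, write $h_z=H+h$ and $h'=(h-s)_+$. Then $X(h')\le R_+(h_z)\le r_z\le\Gamma$, and so
$$
R_-(h_z+4s)\le Y(h'+5s)<cX(h')\le cr_z.
$$

If $\mathcal B_+$ fails at $h$, then (15) holds at the level $H+h+5s$. Indeed, $R_+(H+h+5s)\le X(h+6s)\le\Gamma-4s$, and
$$
R_-(H+h+2s)\ge Y(h)\ge cX(h+\delta)\ge cX(h+6s)+s.
$$

By (16), $\max(x,y)\le\Gamma/2$ except with probability $O(H/\Gamma)$. In that case $r_{z_0}\le\Gamma$. Moreover, in a regular environment (11) shows that $P_0(T_{j_0}<T_{z_0})$ and $P_0(T_{z_0}\wedge T_{j_0}>e^\Gamma)$ are negligible. Lemma 2 with $z_*=z_0$, together with Lemma 4, now gives
$$
\mathbb P(S\cap\mathcal B_-)-O(H/\Gamma)\le\mathcal P(e^\Gamma)\le\mathbb P(S\cap\mathcal B_+)+O(H/\Gamma).\tag{18}
$$

The two sides are evaluated by the Markov property at $h=\delta$. The process $Y$ makes no jump on $[0,\delta]$ with probability $y/(y+\delta)\ge1-\delta/H$. The variable $X(\delta)$ has density $\delta/r^2$ above $x+\delta$. Also $U(r,y;\Gamma)\le C(r/\Gamma)^\theta$ by (7). Hence
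$$
\begin{aligned}
\mathbb P(\mathcal B_-\mid S,x,y)&\ge(1-\delta/H)\,U(x,y+\delta;\Gamma),\\
\mathbb P(\mathcal B_+\mid S,x,y)&\le U(x+\delta,y;\Gamma-\delta)+C\delta H^{\theta-1}\Gamma^{-\theta}.
\end{aligned}\tag{19}
$$
By (7) and (16), replacing $U$ by its leading term costs $O(H/\Gamma)$ on average. Since $\mathbb Ex^\theta=O(H^\theta)$, dropping the factor $1-\delta/H$ and replacing $\Gamma-\delta$ by $\Gamma$ cost $O(\delta H^{\theta-1}\Gamma^{-\theta})$.

It remains to remove the shifts in the arguments of $F$. Homogeneity and monotonicity give
$$
F(x+\delta,y)\le F(x,y-\delta)+\delta x^{\theta-1}.
$$
By (16), $y$ falls in any interval of length $\delta$ with probability $O(\delta/H)$. Splitting its range into such intervals and telescoping, we get
$$
\mathbb E\big[F(x,y-\delta)-F(x,y+\delta)\big]\le C(\delta/H)\,\mathbb Ex^\theta=O(\delta H^{\theta-1}).
$$
Since $\delta H^{\theta-1}=O(H^{-\gamma})$, we conclude that
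$$
\Gamma^\theta\mathcal P(e^\Gamma)=\mathbb E\big[\mathbf 1_SF(x,y)\big]+O\big(H^{-\gamma}+H\Gamma^{\theta-1}\big).\tag{20}
$$

The expectation in (20) depends on $H$ but not on $\Gamma$. Choose $A=4/(1-\theta)$ and $H=\Gamma_0^{2/A}$. Then (20) shows that $\Gamma^\theta\mathcal P(e^\Gamma)$ varies by $O(\Gamma_0^{-\eta})$ on $[\Gamma_0,\Gamma_0^2]$. Summing over $\Gamma_0,\Gamma_0^2,\Gamma_0^4,\dots$ gives
$$
\Gamma^\theta\mathcal P(e^\Gamma)=\Lambda+O(\Gamma^{-\eta})\tag{21}
$$
for some finite $\Lambda\ge0$.

To see that $\Lambda>0$, take $A$ large, $H=\Gamma^{1/A}$ and $K=6/c$. Let $z_1$ be the first positive site with $V\le-KH$, and let
$$
\mathcal D=\{V\le0\text{ on }[0,z_1],\quad z_1\le H^3,\quad y\le2H\}.
$$
Optional stopping after one negative step shows that the first condition has probability at least $1/(CH)$. The probability that $V$ stays in $(-KH,0]$ for $H^3$ steps is at most $e^{-H/C}$. The third condition is independent of the first two and has probability at least $1/3$. Thus $\mathbb P(\mathcal D)\ge1/(CH)$. On $\mathcal D$ we have $z_1<z_0$ and $x\ge KH$.

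Given $\mathcal D$, the event $\mathcal B_-\cap\{Y(\delta)=y+\delta\}$ has probability at least
$$
\tfrac12U(KH,3H;\Gamma)\ge C^{-1}\Gamma^{-\theta},
$$
by Lemma 1. On this event, in a regular environment with successful coupling, (13) holds with $z_*=z_1$. For $z\ge z_0$ this was shown above. For $z_1\le z<z_0$ we have $R_-(h_z+4s)\le Y(\delta)\le3H\le cr_z$.

Finally, on $\mathcal D$ the walker makes its first jump to the right before $t_1$, and then reaches $z_1$ without returning to $0$, with probability at least $C^{-1}H^{-3}$, by (11). Lemma 2 gives
$$
\mathcal P(e^\Gamma)\ge C^{-1}\Gamma^{-\theta-4/A}-O(1/\Gamma).\tag{22}
$$
If $4/A<\eta$, this contradicts (21) with $\Lambda=0$. The Theorem is proved. ∎

The two corollaries follow from the same estimates.

*Proof of Corollary 1.* Let $a<1$ and $\ln t=L^{1/2-\epsilon}$. Clearly $p(L)\le\mathcal P(t)+\mathbb P(T_L\le t)$. Divide $[0,L]$ into about $L^{2\epsilon}$ blocks of length $\lceil\ln^2t\rceil$. In each block, independently, $V$ rises by $2\ln t$ with probability bounded below. If some block has such a rise, (12) gives $P_0(T_L\le t)\le C/t$. So $\mathbb P(T_L\le t)$ decays faster than any power of $L$, and (3) gives the upper bound.

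For the lower bound, use the construction leading to (22) with $\Gamma=L^{1/2+\epsilon}$. Except with negligible probability, $r_L\le\Gamma/2$. Then the site $z(\lceil\Gamma\rceil)$ in Lemma 2 lies beyond $L$, so $T_L\le\max(T_{z_1},e^\Gamma)$ on $\mathcal E$. Hence the right side of (22) also bounds $p(L)$ from below. Let $\epsilon\to0$ and $A\to\infty$.

A schedule of type $1$ contains one of type $a'$ for every $a'\in(0,1)$: keep the first observation after each time $n^{1/a'}$. Letting $a'\to1$ gives the upper bound at $a=1$. The lower bound is the probability of not returning to $0$ at all before $T_L$. By (11), this is at least a constant times $[(\sum_{0\le i<L}e^{V(i)})^{-1}]_{\rm av}$, which is of order $L^{-1/2}$ by [3]. ∎

*Proof of Corollary 2.* Take $\Gamma=\ln(t+1)$ and $H=\Gamma^{1/A}$, with $A$ large. For the upper bound use $a=0$. If $\mathcal B_+$ fails, the proof of Lemma 4 shows that all $N$ walkers are at sites $\le0$ at the same time $e^{r+2s}\in[1,t]$, up to negligible probability. The probability in question is therefore at most $\mathbb P(\mathcal B_+)+O(1/\Gamma)=O((H/\Gamma)^{\theta(0)})$.

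For the lower bound use $a=1/k$ and the environments constructed for (22). With probability at least $(CH^3)^{-N}$, every walker jumps to the right before time $1$ and reaches $z_1$ without returning to $0$.

Let $I$ be the set of times in $[0,e^\Gamma]$ at which at least $k$ walkers that have already visited $z_1$ are at sites $\le0$. On the intersection of the $N$ events $\mathcal E$, (14) bounds the mean length of $I$ by
$$
C\Gamma^Ce^{-3ks}\int_0^{e^\Gamma}\frac{du}{1+u},
$$
which is negligible. After the first time in $I$, no walker moves for a unit time with probability at least $e^{-2N/\kappa}$. So $I$ meets $[0,t]$ with negligible probability. This gives the lower bound $C^{-1}H^{-1-3N}\Gamma^{-\theta(1/k)}-O(1/\Gamma)$. Let $A\to\infty$ in both bounds. ∎

In conclusion, the single-walker exponent and the average persistence exponent of [1] are the values at $a=1$ and $a=0$ of one algebraic function, half the smaller root of $\theta^2-(3+a)\theta+1+2a=0$. Every intermediate value is the persistence exponent of a single walker under a suitable observation schedule. The result holds for all bounded, unbiased site or bond disorder with $[\xi^2]_{\rm av}>0$, and its proof uses no renormalization assumption. The biased case is not treated here.

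---

[1] F. Iglói and H. Rieger, arXiv:cond-mat/9805170.

[2] D. S. Fisher, P. Le Doussal and C. Monthus, Phys. Rev. Lett. **80**, 3539 (1998); P. Le Doussal, C. Monthus and D. S. Fisher, Phys. Rev. E **59**, 4795 (1999).

[3] M. V. Kozlov, Theory Probab. Appl. **21**, 791 (1976).

[4] A. Comtet and D. S. Dean, J. Phys. A **31**, 8595 (1998).

[5] H. Rieger and F. Iglói, Europhys. Lett. **45**, 673 (1999).

[6] D. Cheliotis, Ann. Probab. **33**, 1760 (2005).

[7] A. Devulder, Ann. Inst. H. Poincaré Probab. Stat. **52**, 1076 (2016).

[8] S. N. Majumdar, A. J. Bray and G. C. M. A. Ehrhardt, Phys. Rev. E **64**, 015101(R) (2001).

[9] F. Comets and S. Popov, Probab. Theory Relat. Fields **126**, 571 (2003).

[10] A. Dembo, A. Guionnet and O. Zeitouni, arXiv:math/0105215.

[11] J. Komlós, P. Major and G. Tusnády, Z. Wahrsch. Verw. Gebiete **32**, 111 (1975); **34**, 33 (1976).
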